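\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vu}{\bm{u}}
\newcommand{\vm}{\bm{m}}
\newcommand{\vq}{\bm{q}}
\newcommand{\vJ}{\bm{J}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vre}{\vr_\ep}
\newcommand{\vte}{\vt_\ep}
\newcommand{\vue}{\vu_\ep}
\newcommand{\vtB}{\vt_B}
\newcommand{\tvt}{\tilde\vt}
\newcommand{\uvt}{\underline{\vt}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
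\newcommand{\Del}{\Delta_x}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\Os}{\Omega^s}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bE}{\overline{\mathcal{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathsf{d}}

\title{Penalization of the Navier--Stokes--Fourier system\\ with radiative heat conductivity\\ and Lipschitz boundary temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that weak solutions of the volume penalized Navier--Stokes--Fourier system converge to a weak solution of the Dirichlet problem. For a non--constant boundary temperature, the known theory requires a heat conductivity $\kappa(\vt)\approx 1+\vt^\beta$ with $\beta>6$, which excludes the radiative value $\beta=3$. We cover all $\beta\geq 3$ on $C^{1,1}$ domains and all $\beta\geq d+1$ on Lipschitz domains in $R^d$, $d=2,3$. For a class of equations of state containing the Fermi gas, we cover all $\beta\geq 2$ on Lipschitz domains. The boundary temperature is any positive Lipschitz function, the thermal penalty may be linear, and the density outside the fluid domain is arbitrary. The main tool is a ballistic energy inequality whose reference temperature adapts to the solution.
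\end{abstract}

\tableofcontents

\section{Introduction}

The density $\vr$, the temperature $\vt$ and the velocity $\vu$ of a viscous, compressible and heat conducting fluid obey the \emph{Navier--Stokes--Fourier system}
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0, \label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p&=\Div\mathbb{S}, \label{i2}\\
\partial_t(\vr s)+\Div\Big(\vr s\vu+\frac{\vq}{\vt}\Big)&=\sigma,\qquad
\sigma=\frac1\vt\Big(\mathbb{S}:\Grad\vu-\frac{\vq\cdot\Grad\vt}{\vt}\Big). \label{i3}
\end{align}
Here $p$ is the pressure, $s$ the entropy, $\mathbb{S}$ the viscous stress and $\vq$ the heat flux. We study this system in a bounded domain $\Omega\subset R^d$, $d=2,3$, with
\begin{equation}\label{i4}
\vu|_{\partial\Omega}=0,\qquad \vt|_{\partial\Omega}=\vtB(t,x).
\end{equation}
In the penalization method, $\Omega$ is placed in a flat torus $\Td$. The conditions \eqref{i4} are replaced by stiff forcing terms in the solid region $\Os=\Td\setminus\Ov\Omega$:
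\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0, \label{i5}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p&=\Div\mathbb{S}-\frac1\ep\one_{\Os}\vu, \label{i6}\\
\partial_t(\vr s)+\Div\Big(\vr s\vu+\frac{\vq}{\vt}\Big)&=\sigma-\frac1\ep\one_{\Os}\frac{f}{\vt},\qquad f=|\vt-\vtB|^k(\vt-\vtB). \label{i7}
\end{align}

Penalization by friction was analysed by Angot, Bruneau and Fabrie \cite{ABF} for incompressible fluids and by Feireisl, Neustupa and Stebel \cite{FNS} for barotropic ones. The closest predecessor of this paper is the work of Basari\'c, Feireisl, Luk\'a\v cov\'a-Medvi\v dov\'a, Mizerov\'a and Yuan. They proved in \cite[Theorem 2.3]{BFLMY} that, on a Lipschitz domain, weak solutions of \eqref{i5}--\eqref{i7} converge as $\ep\to0$ to a weak solution of \eqref{i1}--\eqref{i4}. Their theorem has four restrictions:
\begin{enumerate}
\item the heat conductivity grows like $\vt^\beta$ with $\beta>6$;
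\item the penalty exponent satisfies $k>\beta-1$;
\item $\vtB$ has an extension that is both harmonic and of class $W^{2,\infty}$ in $\Omega$;
\item the initial density vanishes in $\Os$, unless $\vtB$ is independent of time.
\end{enumerate}
Luk\'a\v cov\'a-Medvi\v dov\'a, She and Yuan \cite{LSY} later treated a finite volume scheme for the perfect gas with $k=0$ and positive density in $\Os$. They assume uniform bounds on the numerical density and temperature, and the limit is a measure--valued solution unless a strong solution exists.

The first restriction comes from the existence theory for the Dirichlet problem due to Chaudhuri and Feireisl \cite{CF}, see also \cite[Chapter 12]{FNopen}. It is kept in later work such as \cite{BHN,Fpos}. We know of no result that relaxes it for the evolutionary system with radiation pressure, large data and non--constant $\vtB$. By contrast, the theory of insulated fluids \cite{FN} and the weak--strong uniqueness principle of \cite{CF} are formulated for $\beta=3$, the exponent of radiative heat transfer. The source of the gap is the term $\int\vt^3\vu\cdot\Grad\vtB\dx$ in the ballistic energy balance. Young's inequality turns it into $\int\vt^6\dx$, and the heat dissipation absorbs this integral only if $\beta>6$.

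We remove the last three restrictions and lower the first one to include $\beta=3$. There are two new ingredients.
\begin{itemize}
\item We cover a neighbourhood of $\Ov{\Os}$ by cells that shrink towards $\partial\Omega$, and we truncate the \emph{total entropy of each cell}. This yields a ballistic energy inequality in which a cell is switched off when it contains too much entropy. Only a chain rule for functions of time is needed, so the argument applies to every weak solution of the penalized problem.
\item We prove that the density converges strongly in $\Os$. To this end, we derive a one--sided version of the effective viscous flux identity of Lions \cite{Lions} that survives the singular friction.
\end{itemize}
The shape of the cells is based on the logarithmic cut--off of Hopf \cite{Hopf}. Reference temperatures with boundary layers are familiar from the work of Doering and Constantin \cite{DC} on incompressible convection. In one case we also use a weighted pressure estimate, with a test function of the type employed for steady flows by Frehse, Steinhauer and Weigant \cite{FSW} and by Plotnikov and Weigant \cite{PW}.

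Section \ref{M} contains the hypotheses and the main theorem. The uniform bounds are derived in Section \ref{U}, and the limit $\ep\to0$ is carried out in Section \ref{C}. Section \ref{Z} lists the cases that remain open.

\section{Constitutive equations, weak solutions, main result}\label{M}

Apart from the range of $\beta$, the constitutive hypotheses \eqref{M2}--\eqref{M7} below are those of \cite{BFLMY}.

\subsection{Physical domain}

Let $\Omega$ be a bounded Lipschitz domain whose closure lies inside the periodicity cube of $\Td$. We assume
\begin{equation}\label{M1}
\vtB\in W^{1,\infty}((0,T)\times\Td),\qquad \inf\vtB>0.
\end{equation}
Every positive Lipschitz function on $[0,T]\times\partial\Omega$ has such an extension.

\subsection{Constitutive equations}

With $Z=\vr/\vt^{3/2}$ and $a>0$, the pressure, internal energy and entropy are
\begin{equation}\label{M2}
p=\vt^{\frac52}P(Z)+\frac a3\vt^4,\qquad
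\vr e=\frac32\vt^{\frac52}P(Z)+a\vt^4,\qquad
\vr s=\vr\,\mathcal{S}(Z)+\frac{4a}3\vt^3 .
\end{equation}
The products $\vr e$ and $\vr s$ are extended to $\vr=0$ by continuity. The function $P\in C^1[0,\infty)$ satisfies
\begin{equation}\label{M3}
P(0)=0,\quad P'>0\ \mbox{on}\ [0,\infty),\quad 0<\tfrac53P(Z)-P'(Z)Z\leq cZ\ \mbox{for}\ Z>0,\quad
\lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}>0.
\end{equation}
Gibbs' relation and the Third law of thermodynamics determine $\mathcal S$:
\begin{equation}\label{M4}
\mathcal{S}'(Z)=-\frac32\,\frac{\frac53P(Z)-P'(Z)Z}{Z^2},\qquad \lim_{Z\to\infty}\mathcal{S}(Z)=0.
\end{equation}

\subsection{Transport terms}

We use the laws of Newton and Fourier,
\begin{equation}\label{M5}
\mathbb{S}(\vt,\Grad\vu)=\mu(\vt)\Big(\Grad\vu+\Grad^t\vu-\frac2d\Div\vu\,\mathbb{I}\Big)+\eta(\vt)\Div\vu\,\mathbb{I},\qquad
\vq=-\kappa(\vt)\Grad\vt,
\end{equation}
with $\mu,\eta,\kappa\in C^1[0,\infty)$ such that
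\begin{gather}
0<\underline\mu(1+\vt)\leq\mu(\vt)\leq\Ov\mu(1+\vt),\qquad |\mu'(\vt)|\leq c,\qquad 0\leq\eta(\vt)\leq\Ov\eta(1+\vt),\label{M6}\\
0<\underline\kappa(1+\vt^\beta)\leq\kappa(\vt)\leq\Ov\kappa(1+\vt^\beta),\qquad \beta\geq2.\label{M7}
\end{gather}
The range $\beta\geq2$ is the one in which $\sigma$ dominates $|\Grad\vt|^2$.

\subsection{Weak solutions}

We abbreviate
\[
E=\frac12\vr|\vu|^2+\vr e,\qquad S=\vr s,\qquad \vJ=S\vu+\frac{\vq}{\vt}.
\]
Initial data are triples $(\vr_0,\vm_0,S_0)$ with $\vr_0\geq0$, $S_0\geq0$ and integrable energy $E_0=\frac{|\vm_0|^2}{2\vr_0}+\vr_0e(\vr_0,S_0)$. Here the internal energy is expressed through $(\vr,S)$. We say that $(\vr,\vt,\vu)$ is in the \emph{energy class} on a set $D$ if $\vr\geq0$ and $\vt>0$ a.e., and
\[
E\in L^\infty(0,T;L^1(D)),\qquad \vu,\ \log\vt,\ \vt^{\beta/2}\in L^2(0,T;W^{1,2}(D)),\qquad \sigma\in L^1((0,T)\times D).
\]
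The next two definitions are those of \cite{BFLMY}, with the integrability made explicit. They go back to \cite{FN} and \cite{CF}, respectively.

\begin{Definition}[{\bf Penalized problem}]\label{D1}
A triple $(\vr,\vt,\vu)$ in the energy class on $\Td$, with $f$ and $f/\vt$ integrable on $(0,T)\times\Os$, is a \emph{weak solution} of \eqref{i5}--\eqref{i7} if it has the following properties.
\begin{itemize}
\item[(i)] For $b(\vr)=\vr$, as well as for every $b\in C^1[0,\infty)$ with $b'\in C_c[0,\infty)$,
\begin{equation}\label{M8}
\int_0^T\!\!\int_{\Td}\Big[b(\vr)(\partial_t\varphi+\vu\cdot\Grad\varphi)+\big(b(\vr)-b'(\vr)\vr\big)\Div\vu\,\varphi\Big]\dx\dt=-\int_{\Td}b(\vr_0)\varphi(0)\dx
\end{equation}
for all $\varphi\in C^1_c([0,T)\times\Td)$.
\item[(ii)] For all $\bfphi\in C^1_c([0,T)\times\Td;R^d)$,
\begin{equation}\label{M9}
\int_0^T\!\!\int_{\Td}\Big[\vr\vu\cdot\partial_t\bfphi+(\vr\vu\otimes\vu+p\mathbb{I}-\mathbb{S}):\Grad\bfphi-\frac1\ep\one_{\Os}\vu\cdot\bfphi\Big]\dx\dt=-\int_{\Td}\vm_0\cdot\bfphi(0)\dx.
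\end{equation}
\item[(iii)] For all $\varphi\in C^1_c([0,T)\times\Td)$, $\varphi\geq0$,
\begin{equation}\label{M10}
\int_0^T\!\!\int_{\Td}\Big[S\partial_t\varphi+\vJ\cdot\Grad\varphi+\varphi\Big(\sigma-\frac1\ep\one_{\Os}\frac f\vt\Big)\Big]\dx\dt\leq-\int_{\Td}S_0\varphi(0)\dx.
\end{equation}
\item[(iv)] For all $\psi\in C^1_c[0,T)$, $\psi\geq0$,
\begin{equation}\label{M11}
-\int_0^T\psi'\int_{\Td}E\dx\dt+\frac1\ep\int_0^T\psi\int_{\Os}(|\vu|^2+f)\dx\dt\leq\psi(0)\int_{\Td}E_0\dx.
\end{equation}
\end{itemize}
\end{Definition}

By mollification, Lipschitz test functions are admissible in \eqref{M8}--\eqref{M11}.

\begin{Definition}[{\bf Dirichlet problem}]\label{D2}
A triple $(\vr,\vt,\vu)$ in the energy class on $\Omega$, with $\vu$ and $\vt-\vtB$ in $L^2(0,T;W^{1,2}_0(\Omega))$, is a \emph{weak solution} of \eqref{i1}--\eqref{i4} if it has the following properties.
\begin{itemize}
\item[(i)] Identity \eqref{M8} holds with $\Omega$ in place of $\Td$, for all $\varphi\in C^1_c([0,T)\times\Ov\Omega)$.
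\item[(ii)] Relations \eqref{M9} and \eqref{M10} hold for test functions with compact support in $[0,T)\times\Omega$. The penalty terms are then absent.
\item[(iii)] For every $\tvt\in C^1([0,T]\times\Ov\Omega)$ with $\tvt>0$ and $\tvt|_{\partial\Omega}=\vtB$, the \emph{ballistic energy inequality}
\begin{equation}\label{M12}
\int_\Omega(E-\tvt S)(\tau)\dx+\int_0^\tau\!\!\int_\Omega\Big[\tvt\sigma+S\partial_t\tvt+\vJ\cdot\Grad\tvt\Big]\dx\dt\leq\int_\Omega\big(E_0-\tvt(0)S_0\big)\dx
\end{equation}
holds for a.e. $\tau\in(0,T)$.
\end{itemize}
\end{Definition}

\subsection{Main result}

\begin{Theorem}[{\bf Convergence of penalized solutions}]\label{MT}
Let $\Omega\subset R^d$, $d=2,3$, be a bounded Lipschitz domain, let \eqref{M1}--\eqref{M7} hold, and let $k\geq0$. Assume \emph{one} of the following conditions:
\begin{itemize}
\item[{\rm (A)}] $\beta\geq d+1$;
\item[{\rm (B)}] $\beta\geq3$, and $\partial\Omega$ is of class $C^{1,1}$;
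\item[{\rm (C)}] $\beta\geq2$, and $\mathcal{S}(Z)\leq cZ^{-2/7}$ for $Z\geq1$.
\end{itemize}
Let $(\vre,\vte,\vue)_{\ep>0}$ be weak solutions of the penalized problem. Suppose that their initial data satisfy, as $\ep\to0$,
\begin{equation}\label{M13}
\begin{gathered}
\vr_{0,\ep}\to\vr_0\ \mbox{in}\ L^1(\Td),\qquad
\vm_{0,\ep}\to\vm_0,\ \ S_{0,\ep}\to S_0\ \mbox{weakly in}\ L^1(\Td),\\
\int_{\Td}E_{0,\ep}\dx\to\int_{\Td}E_0\dx,
\end{gathered}
\end{equation}
where
\begin{equation}\label{M14}
\vm_0=0,\qquad S_0=\vr_0s(\vr_0,\vtB(0,\cdot))\qquad\mbox{a.e. in}\ \Os .
\end{equation}
Then every sequence $\ep\to0$ has a subsequence along which
\begin{align*}
\vre&\to\vr\ \mbox{ in }C_{\rm weak}([0,T];L^{5/3}(\Td))\mbox{ and strongly in }L^1((0,T)\times\Td),\\
\vue&\to\vu\ \mbox{ weakly in }L^2(0,T;W^{1,2}(\Td;R^d)),\\
\vte&\to\vt\ \mbox{ weakly in }L^2(0,T;W^{1,2}(\Td))\mbox{ and strongly in }L^4((0,T)\times\Td).
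\end{align*}
In $(0,T)\times\Os$, the limit is $(\vr,\vt,\vu)=(\vr_0,\vtB,0)$. In $(0,T)\times\Omega$, it is a weak solution of the Dirichlet problem with the initial data $(\vr_0,\vm_0,S_0)$.
\end{Theorem}

\begin{Remark}
Case (A) alone contains \cite[Theorem 2.3]{BFLMY}. Condition \eqref{M14} says that the solid is initially at rest and has the temperature $\vtB$. It puts no restriction on $\vr_0$.
\end{Remark}

\begin{Remark}
The decay in (C) holds for the ideal Fermi gas, where $\mathcal{S}(Z)\approx Z^{-2/3}$ for large $Z$. It also holds whenever $\frac53P(Z)-P'(Z)Z$ is bounded, as assumed in \cite{Fpos}, since then $\mathcal{S}(Z)\leq c/Z$.
\end{Remark}

\begin{Remark}
Like its predecessor, Theorem \ref{MT} concerns a given family of penalized solutions. As noted in \cite[Remark 2.4]{BFLMY}, these are obtained by adapting the construction in \cite[Chapter 3]{FN}, which is written for $\beta=3$. The ballistic energy is not needed for fixed $\ep$, because the heat source $-f/\ep$ is bounded above. We do not reproduce that construction. Combined with it, Theorem \ref{MT} gives global weak solutions of the Dirichlet problem for $\beta=3$.
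\end{Remark}

The proof occupies Sections \ref{U} and \ref{C}. In view of (A), we may assume $d=3$ and $\beta<4$ in case (B), and $\beta<4$ in case (C).

\section{Uniform bounds}\label{U}

In this section we omit the index $\ep$ on the solution. Put
\[
\uvt=\tfrac12\inf\vtB,\qquad L=2+2\sup\vtB,\qquad v=\big[\vt^{\beta/2}-L^{\beta/2}\big]^+,\qquad \vt_*=\vt\,\one_{\{\vt>2L\}},
\]
and
\[
\cE(t)=1+\int_{\Td}E\dx,\qquad
\cD(t)=\int_{\Td}\Big(|\Grad\vu|^2+\kappa(\vt)|\Grad\log\vt|^2\Big)\dx+\frac1\ep\int_{\Os}\Big(|\vu|^2+\vt\one_{\{\vt>L\}}\Big)\dx .
\]
The main task is the following estimate.

\begin{Proposition}\label{PU}
The quantity $\mathop{\rm ess\,sup}_{(0,T)}\cE+\int_0^T\cD\dt$ is bounded uniformly for all sufficiently small $\ep$.
\end{Proposition}

The proof uses four parameters, chosen in the order $\nu$, $\lambda$, $r_*$, $\Lambda$. After that, $\ep$ is taken small. Constants denoted by $C$ or $C_0$ depend only on the data of Theorem \ref{MT}, and $C_\nu$ may also depend on $\nu$. The constants hidden in $\lesssim$ may depend on $\nu,\lambda,r_*$. Until Proposition \ref{PU} is proved, \emph{no constant depends on $\ep$ or $\Lambda$}.

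\subsection{Mass conservation and elementary inequalities}

By \eqref{M8} and \eqref{M13}, there is $M>0$ such that, for small $\ep$,
\begin{equation}\label{U1}
\int_{\Td}\vr(t)\dx=\int_{\Td}\vr_{0,\ep}\dx\leq M,\qquad 1+\int_{\Td}E_{0,\ep}\dx\leq M.
\end{equation}
Hypotheses \eqref{M2} and \eqref{M3} give
\begin{equation}\label{U2}
\vr^{5/3}+\vt^4\leq Cp,\qquad p\leq\vr e,\qquad 0\leq\partial_\vt p\leq C(\vr+\vt^3).
\end{equation}
By \eqref{M3} and \eqref{M4}, $\mathcal{S}$ is positive, decreases to zero, and grows at most logarithmically as $Z\to0$. Hence $Z\mathcal{S}(Z)\leq\omega Z+c(\omega)$ for every $\omega>0$. Since $\vr\mathcal S(Z)=\vt^{3/2}Z\mathcal S(Z)$, we obtain
\begin{equation}\label{U3}
0\leq S\leq\omega\vr+c(\omega)(1+\vt_*^3)\quad\mbox{for every }\omega>0,\qquad S^{4/3}\leq C(1+E).
\end{equation}
In case (C), $\vr\mathcal{S}(Z)\leq C\vr^{5/7}\vt^{3/7}\leq C(\vr^{5/6}+\vt^3)$. Thus
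\begin{equation}\label{U4}
S\leq C(1+\vt_*^3+R),\qquad\mbox{where}\quad
R=\begin{cases}\vr&\mbox{in cases (A), (B)},\\ \vr^{5/6}&\mbox{in case (C)}.\end{cases}
\end{equation}
We also note that
\begin{equation}\label{U5}
\vt_*\leq\vt_*^{\beta/2}\leq2v,\qquad \kappa(\vt)\leq C(1+v^2),\qquad |\Grad v|^2\leq C\kappa(\vt)|\Grad\log\vt|^2 .
\end{equation}
On the torus, integration by parts shows that $\|\Grad\vu+\Grad^t\vu-\frac2d\Div\vu\,\mathbb I\|_{L^2}^2\geq2\|\Grad\vu\|_{L^2}^2$. Therefore, by \eqref{M6},
\begin{equation}\label{U6}
\int_{\Td}\Big(|\Grad\vu|^2+\kappa(\vt)|\Grad\log\vt|^2\Big)\dx\leq C\int_{\Td}\sigma\dx .
\end{equation}

\subsection{A Hardy inequality}

Define
\[
\alpha=\frac{6}{6-\min\{\beta,4\}}.
\]
Then
\begin{equation}\label{U7}
\frac32\leq\alpha\leq3,\qquad 3-\frac3\alpha\leq\frac\beta2,\qquad \frac34(\beta-1)<\frac{\alpha\beta}3 .
\end{equation}
For $\beta\leq4$, the last inequality is equivalent to $3\beta^2-13\beta+18>0$, which always holds. Moreover,
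\begin{equation}\label{U8}
\alpha\geq d\ \mbox{ in case (A)},\qquad \alpha\geq2\ \mbox{ in case (B)},\qquad 2\alpha=2+\frac{\alpha\beta}3\ \mbox{ in case (C)}.
\end{equation}
Fix $\gamma$ with $\frac34(\beta-1)<\gamma<\frac{\alpha\beta}3$, and set
\[
\ell=\ep^{\frac1{2+\gamma}},\qquad \sd(x)={\rm dist}(x,\Os),\qquad \delta(x)=\ell+\sd(x).
\]
The next lemma says that, at distances larger than $\ell$, the penalty acts as a Dirichlet condition.

\begin{Lemma}\label{LH}
For every $N\geq1$ there is $\ep_N>0$ such that, if $\ep\leq\ep_N$ and $\cE(t)\leq N$, then
\[
\int_{\Td}g\dx\leq C\cD(t),\qquad\mbox{where}\quad g=|\Grad\vu|^2+|\Grad v|^2+\frac{|\vu|^2+v^2}{\delta^2}.
\]
The constant $C$ is independent of $N$.
\end{Lemma}

\begin{proof}
We first show that, for small $\ell$ and all $z\in W^{1,2}(\Td)$,
\begin{equation}\label{U9}
\int_{\Td}\frac{z^2}{\delta^2}\dx\leq C\int_{\Td}|\Grad z|^2\dx+\frac{C}{\ell^2}\int_{\Os}z^2\dx .
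\end{equation}
In a boundary chart, let $y$ be the height above the Lipschitz graph. Then $\sd$ is comparable to $y$ in $\Omega$, and $y<0$ in $\Os$. The one--dimensional Hardy inequality for the function $\min\{1,1+y/\ell\}\,z$ on an interval $(-\ell,y_0)$ gives
\[
\int_0^{y_0}\frac{z^2}{(y+\ell)^2}\,{\rm d}y\leq8\int_{-\ell}^{y_0}|\partial_yz|^2\,{\rm d}y+\frac8{\ell^2}\int_{-\ell}^0z^2\,{\rm d}y .
\]
We integrate in the remaining variables and sum over finitely many charts. In the rest of $\Omega$, $\delta$ is bounded below and Poincar\'e's inequality applies. In $\Os$ we have $\delta=\ell$. This proves \eqref{U9}.

Since $\ell^{-2}\leq1/\ep$, it remains to bound $\ell^{-2}\int_{\Os}v^2\dx$. Put $\vt_\ell=\ell^{-\gamma/(\beta-1)}$ and $w=[\vt^{\beta/2}-\vt_\ell^{\beta/2}]^+$. Then
\[
v^2\leq2\min\{\vt,\vt_\ell\}^\beta\one_{\{\vt>L\}}+2w^2\leq2\ell^{-\gamma}\vt\one_{\{\vt>L\}}+2w^2 .
\]
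The first term contributes at most $2\cD$, because $\ell^{-2-\gamma}=1/\ep$. As $4\gamma/(\beta-1)>3$, we have $|\{w>0\}|\leq N/(a\vt_\ell^4)\leq\ell^d$ for $\ep\leq\ep_N$. In particular, $w$ vanishes on at least half of $\Td$. The Sobolev--Poincar\'e and H\"older inequalities yield
\[
\|w\|_{L^2(\Td)}\leq C\|\Grad w\|_{L^{2d/(d+2)}(\Td)}\leq C|\{w>0\}|^{1/d}\|\Grad w\|_{L^2(\Td)}\leq C\ell\,\cD^{1/2}.\qedhere
\]
\end{proof}

\subsection{Partition of the boundary layer}

Let $0<\nu<1$ and $K=\exp(1/\nu)$. Let $r_*>0$ be so small that $Kr_*\leq\nu$ and that $8Kr_*/\nu$ does not exceed the period of $\Td$. Assume $\ell\leq r_*$, and let $J$ be the largest integer with $\ell K^J\leq r_*$.

Fix a function $\zeta\in C^1(R;[0,1])$ supported in $[-1,1]$, with
\[
\sum_{n\in\mathbb Z}\zeta(y-n)=1,\qquad |\zeta'|\leq C\zeta^{2/3}.
\]
For instance, divide $([1-y^2]^+)^3$ by the sum of its integer translates. For $j=0,\dots,J$, choose $H_j\in[\ell K^{j+1}/\nu,\,2\ell K^{j+1}/\nu]$ such that the period equals $N_jH_j$ with $N_j$ an integer. For $i=(j,n)$, $n\in(\mathbb Z/N_j\mathbb Z)^d$, define on the torus
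\[
r_i=\ell K^j,\qquad
\chi_i(x)=\zeta\Big(\nu\log\frac{\delta(x)}{\ell}-j\Big)\prod_{m=1}^d\zeta\Big(\frac{x_m}{H_j}-n_m\Big),\qquad U_i=\{\chi_i>0\}.
\]
We call the sets $U_i$ \emph{cells}. They have the following properties.
\begin{itemize}
\item On $U_i$ we have $r_i/K<\delta<Kr_i\leq\nu$, and $|U_i|\leq C_\nu r_i^d$. Cells with $j\geq1$ lie in $\Omega$.
\item A point lies in at most $2^{d+1}$ cells. A cell meets at most $C_\nu$ other cells, and the indices $j$ of intersecting cells differ by at most one.
\item The sum $\phi_0=\sum_i\chi_i=\sum_{j=0}^J\zeta(\nu\log(\delta/\ell)-j)$ takes values in $[0,1]$. It equals $1$ where $\delta\leq\ell K^J$, in particular in $\Os$. Hence $|\Grad\phi_0|\leq CK/r_*$.
\item Since $|\Grad\delta|\leq1$, and $1/H_j\leq\nu/\delta$ on $U_i$,
\begin{equation}\label{U10}
\chi_i+|\Grad\chi_i|\leq C\frac\nu\delta\chi_i^{2/3}.
\end{equation}
\end{itemize}

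Let $U_i^*$ be the neighbourhood of $U_i$ of radius $r_i/(2K)$, and put $G_i=\int_{U_i^*}g\dx$. The set $U_i^*$ lies in a cube of side $3H_j$, and $r_i/(2K)\leq\delta\leq2Kr_i$ on it. So these sets have bounded overlap. We multiply $\vu$ and $v$ by $[1-2K\,{\rm dist}(\cdot,U_i)/r_i]^+$ and apply the Sobolev inequality in the cube. This gives
\begin{equation}\label{U11}
\Big(r_i^{-d}\int_{U_i}(|\vu|^q+v^q)\dx\Big)^{2/q}\leq C_\nu r_i^{2-d}G_i\quad\mbox{for}\ 2\leq q\leq6,\qquad
\sum_iG_i\leq C_\nu\int_{\Td}g\dx .
\end{equation}

\subsection{Ballistic energy inequality with truncation}

Let $\varphi_i=(\vtB-\uvt)\chi_i\geq0$ and $y_i(t)=\int_{\Td}\varphi_iS\dx$. Given $\lambda>0$, we call the cell $i$ \emph{free} at time $t$ if
\[
y_i(t)<\lambda r_i^{d-\alpha},
\]
and \emph{saturated} otherwise. Let $W(t)$ be the union of the saturated cells. Our reference temperature is
\[
\Theta=\uvt+(\vtB-\uvt)\phi,\qquad\mbox{where}\quad \phi(t,x)=\sum_{i\ {\rm free\ at}\ t}\chi_i(x).
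\]
Clearly $\uvt\leq\Theta\leq\vtB$, and $\Theta=\vtB$ in $\Os\setminus W(t)$. By \eqref{U10}, and because $\phi=\phi_0$ outside $W(t)$,
\begin{equation}\label{U12}
|\Grad\Theta|\leq C\frac\nu\delta\sum_{i\ {\rm free}}\chi_i^{2/3}\leq C\frac\nu\delta\ \mbox{ a.e. in }\Td,\qquad
|\Grad\Theta|\leq\frac{CK}{r_*}\ \mbox{ a.e. in }\Td\setminus W(t).
\end{equation}
The function $\Theta$ is only measurable in time. The point of the next lemma is that the switching of cells produces no error term.

\begin{Lemma}\label{LB}
For a.e. $\tau\in(0,T)$,
\begin{equation}\label{U13}
\begin{aligned}
&\int_{\Td}(E-\vtB S)(\tau)\dx+\int_0^\tau\!\!\int_{\Td}\Theta\sigma\dx\dt
+\frac1\ep\int_0^\tau\!\!\int_{\Os}\Big[|\vu|^2+\Big(1-\frac\Theta\vt\Big)f\Big]\dx\dt\\
&\qquad\leq\int_{\Td}E_{0,\ep}\dx-\int_0^\tau\!\!\int_{\Td}\Big[\phi S\partial_t\vtB+\vJ\cdot\Grad\Theta\Big]\dx\dt .
\end{aligned}
\end{equation}
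\end{Lemma}

\begin{proof}
Testing \eqref{M10} with $\psi(t)\varphi_i$ gives $y_i'\geq F_i$ in the sense of distributions on $(0,T)$, where
\[
F_i=\int_{\Td}\Big[S\partial_t\varphi_i+\vJ\cdot\Grad\varphi_i+\varphi_i\Big(\sigma-\frac1\ep\one_{\Os}\frac f\vt\Big)\Big]\dx\in L^1(0,T).
\]
Let $\Phi\in C^1[0,\infty)$ satisfy $\Phi(0)=0$ and $0\leq\Phi'\leq1$. Mollify the inequality $y_i'\geq F_i$ in time, multiply it by $\Phi'$ of the mollified $y_i$, and pass to the limit. This shows $\Phi(y_i)'\geq\Phi'(y_i)F_i$. Since $y_i\geq0$, we get for a.e. $0<\tau_0<\tau$
\[
y_i(\tau)\geq\Phi(y_i(\tau))-\Phi(y_i(\tau_0))\geq\int_{\tau_0}^\tau\Phi'(y_i)F_i\dt .
\]
Let $\tau_0\to0$, and then let $\Phi'$ tend pointwise to the indicator function of $[0,\lambda r_i^{d-\alpha})$. We obtain
\[
y_i(\tau)\geq\int_0^\tau\one_{\{i\ {\rm free}\}}F_i\dt .
\]
In addition, \eqref{M10} with the test function $\uvt\psi(t)$ and $S_{0,\ep}\geq0$ give
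\[
\uvt\int_{\Td}S(\tau)\dx\geq\int_0^\tau\!\!\int_{\Td}\uvt\Big(\sigma-\frac1\ep\one_{\Os}\frac f\vt\Big)\dx\dt .
\]
We add these finitely many inequalities. The left--hand sides sum to at most $\int_{\Td}\vtB S(\tau)\dx$, since $S\geq0$ and $\phi_0\leq1$. Subtracting the result from the integrated form of \eqref{M11} yields \eqref{U13}.
\end{proof}

We now simplify \eqref{U13}. If $\vt>L$, then $1-\Theta/\vt\geq\frac12$ and $f\geq\vt/2$, because $k\geq0$. If $\vtB\leq\vt\leq L$, then $(1-\Theta/\vt)f\geq0$. If $\vt<\vtB$, then $(1-\Theta/\vt)f\geq f\geq-\vtB^{k+1}$, and the product is non--negative wherever $\Theta=\vtB$. Thus
\[
\Big(1-\frac\Theta\vt\Big)f\geq\frac\vt4\one_{\{\vt>L\}}-C\one_{W(t)}\qquad\mbox{in}\ \Os.
\]
Next, \eqref{U3} gives $\vtB S\leq\frac12E+C$, and \eqref{U4} gives
\[
S\leq C\big(1+\min\{S,\vt_*^3\}+\min\{S,R\}\big).
\]
Finally, by \eqref{U5} and the inequalities of Young and Poincar\'e, for every $\omega>0$,
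\[
\int_{\Td}\Big(|\vu|+\frac{|\vq|}\vt\Big)|\Grad\Theta|\dx\leq\omega\cD+c(\omega)\int_{\Td}(1+v^2)|\Grad\Theta|^2\dx .
\]
Inserting these bounds and \eqref{U6} into \eqref{U13}, we arrive at
\begin{equation}\label{U14}
\cE(\tau)+\int_0^\tau\cD\dt\leq C_0\Big(1+\int_0^\tau\big(\cE+I_1+I_2+I_3+I_4+I_5\big)\dt\Big),
\end{equation}
where
\begin{gather*}
I_1=\int_{\Td}v^2|\Grad\Theta|^2\dx,\qquad
I_2=\int_{\Td}\min\{S,\vt_*^3\}|\vu||\Grad\Theta|\dx,\qquad
I_3=\int_{\Td}|\Grad\Theta|^2\dx,\\
I_4=\int_{\Td}\min\{S,R\}|\vu||\Grad\Theta|\dx,\qquad
I_5=\frac1\ep|\Os\cap W(t)| .
\end{gather*}

\subsection{Energy estimates}

We prove Proposition \ref{PU} by continuation. Let $\Lambda\geq2M$ and $\bE(t)=\Lambda\exp(\Lambda t)$. Let $t_*\in[0,T]$ be the largest time such that
\begin{equation}\label{U15}
\cE\leq\bE\quad\mbox{a.e. in}\ (0,t_*).
\end{equation}
Since $f\geq-\vtB^{k+1}$, inequality \eqref{M11} shows that $\cE(t)-Ct/\ep$ agrees a.e. with a non--increasing function bounded by $M$. Hence $t_*>0$. For the same reason, $t_*=T$ will follow once we improve \eqref{U15} to $\cE\leq\frac12\bE$.

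In Steps 1--6 we work on $(0,t_*)$, and $\ep$ is small in terms of $\nu,\lambda,r_*,\Lambda$. In particular, Lemma \ref{LH} applies with $N=\bE(T)$, and $\sum_iG_i\leq C_\nu\cD$.

\medskip\noindent{\bf Step 1: heat conduction.}
By \eqref{U12} and Lemma \ref{LH}, $I_1\leq C\nu^2\cD$. We fix $\nu$ so that $C_0I_1\leq\frac18\cD$.

\medskip\noindent{\bf Step 2: convection of radiative entropy.}
By \eqref{U5} and \eqref{U7},
\[
\chi_i^{2/3}\min\{S,\vt_*^3\}\leq(\chi_iS)^{1/\alpha}\vt_*^{3-3/\alpha}\leq2(\chi_iS)^{1/\alpha}v .
\]
A free cell satisfies $\int_{\Td}\chi_iS\dx\leq\lambda r_i^{d-\alpha}/\uvt$. Let $q=2\alpha/(\alpha-1)\in[3,6]$. From \eqref{U12}, H\"older's inequality and \eqref{U11},
\begin{align*}
I_2&\leq C_\nu\sum_{i\ {\rm free}}\frac1{r_i}\Big(\int_{\Td}\chi_iS\dx\Big)^{1/\alpha}\|v\|_{L^q(U_i)}\|\vu\|_{L^q(U_i)}\\
&\leq C_\nu\sum_{i\ {\rm free}}\frac1{r_i}\,\lambda^{1/\alpha}r_i^{d/\alpha-1}\,r_i^{2-d/\alpha}G_i\leq C_\nu\lambda^{1/\alpha}\cD .
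\end{align*}
We fix $\lambda$ so that $C_0I_2\leq\frac18\cD$. This step replaces the estimate that required $\beta>6$.

\medskip\noindent{\bf Step 3: saturated cells.}
A saturated cell satisfies
\begin{equation}\label{U16}
\int_{U_i}S\dx\geq\frac\lambda Lr_i^{d-\alpha}.
\end{equation}
By \eqref{U3} and \eqref{U4}, $S\leq c_1(1+\vt_*^3)+c_2R$. In cases (A) and (B) we take $c_2=\lambda/(4LM)$. We now fix $r_*$ so small that, in addition to the earlier requirements, $c_1|U_i|\leq\frac\lambda{3L}r_i^{d-\alpha}$ for all $i$. Then every saturated cell is \emph{hot} or \emph{dense}, by which we mean, respectively,
\[
c_1\int_{U_i}\vt_*^3\dx\geq\frac\lambda{3L}r_i^{d-\alpha},\qquad\qquad c_2\int_{U_i}R\dx\geq\frac\lambda{3L}r_i^{d-\alpha}.
\]

For a hot cell, \eqref{U5}, H\"older's inequality and \eqref{U11} give
\[
r_i^{-\alpha}\lesssim r_i^{-d}\int_{U_i}v^{6/\beta}\dx\lesssim\Big(r_i^{-d}\int_{U_i}v^6\dx\Big)^{1/\beta}\lesssim\big(r_i^{2-d}G_i\big)^{3/\beta},
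\]
that is,
\begin{equation}\label{U17}
r_i^{d-2-\alpha\beta/3}\lesssim G_i .
\end{equation}

For dense cells we distinguish the three cases, using \eqref{U8} and $r_i\leq1$.
\begin{itemize}
\item[(A)] There are no dense cells, since $c_2\int_{U_i}\vr\dx\leq\lambda/(4L)$ and $r_i^{d-\alpha}\geq1$.
\item[(B)] By H\"older's inequality, a dense cell satisfies
\[
r_i^{-1/3}\leq r_i^{3-5\alpha/3}\lesssim\int_{U_i}\vr^{5/3}\dx\lesssim\bE(t).
\]
Hence $r_i\gtrsim h(t)$, where $h(t)=\bE(t)^{-3}$. For small $\ep$ this excludes $r_i=\ell$. So no cell with $j=0$ is dense, and dense cells lie in $\Omega$. On such a cell $\sd+h\lesssim r_i$, and therefore
\begin{equation}\label{U18}
r_i^{1-\alpha}\leq r_i^{-2/3}r_i^{3-5\alpha/3}\lesssim\int_{U_i}\frac{p}{(\sd+h)^{2/3}}\dx .
\end{equation}
\item[(C)] By the Cauchy--Schwarz inequality, a dense cell satisfies
\begin{equation}\label{U19}
r_i^{d-2-\alpha\beta/3}=r_i^{d-2\alpha}\lesssim\int_{U_i}\vr^{5/3}\dx .
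\end{equation}
\end{itemize}
We put $\cP(t)=\int_\Omega p\,(\sd+h)^{-2/3}\dx$ in case (B), and $\cP=0$ in the other two cases.

\medskip\noindent{\bf Step 4: the terms $I_3$, $I_4$, $I_5$.}
By \eqref{U16} and $\alpha\geq\frac32$, a saturated cell satisfies $r_i^{d-2}\leq r_i^{d-4\alpha/3}\lesssim\int_{U_i}S^{4/3}\dx$. Hence \eqref{U12} and \eqref{U3} give
\[
I_3\lesssim1+\sum_{i\ {\rm saturated}}r_i^{d-2}\lesssim\cE .
\]

Only cells with $j=0$ meet $\Os$. If such a cell is saturated, it satisfies \eqref{U17} or \eqref{U19} with $r_i=\ell$. Thus
\[
I_5\lesssim\ell^{d-2-\gamma}\,\#\{i\ {\rm saturated},\ j=0\}\lesssim\ell^{\alpha\beta/3-\gamma}(\cD+\cE).
\]
Since $\gamma<\alpha\beta/3$, we have $C_0I_5\leq\frac18(\cD+\cE)$ for small $\ep$.

We claim that
\begin{equation}\label{U20}
I_4\lesssim\cE+\cE^{1/2}(\cD+\cP)^{1/2}.
\end{equation}
In case (C), this follows from $I_4\lesssim\|\vr^{5/6}\|_{L^2}\|\vu/\delta\|_{L^2}$ and Lemma \ref{LH}. In cases (A) and (B), the integral over $\Td\setminus W$ is $\lesssim\int_{\Td}\vr|\vu|\dx\lesssim\cE$. On $W$ we use $\chi_i^{2/3}\min\{S,\vr\}\leq(\chi_iS)^{1/2}\vr^{1/2}$. The integral over $W$ is then bounded by a constant times
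\[
\sum_{\substack{i\ {\rm free}\\ U_i\cap W\neq\emptyset}}\frac1{r_i}\Big(\int_{\Td}\chi_iS\dx\Big)^{1/2}\Big(\int_{U_i}\vr|\vu|^2\dx\Big)^{1/2}
\lesssim\cE^{1/2}\Big(\sum_{i\ {\rm saturated}}r_i^{d-2-\alpha}\Big)^{1/2}.
\]
Here we used that a saturated cell meets boundedly many cells, all with comparable $r_i$. As $\beta\geq3$, relations \eqref{U17} and \eqref{U18} show that the last sum is $\lesssim\cD+\cP$. This proves \eqref{U20}.

\medskip\noindent{\bf Step 5: weighted pressure estimate in case (B).}
We show that, for a.e. $\tau\in(0,t_*)$,
\begin{equation}\label{U21}
\int_0^\tau\cP\dt\lesssim\bE(\tau)^{1/2}+\int_0^\tau(\bE+\cD)\dt .
\end{equation}
Since $\partial\Omega$ is $C^{1,1}$, there is $d_0>0$ such that $\Grad\sd$ is a Lipschitz unit vector field on $\{x\in\Omega:\sd<2d_0\}$. Take $\xi\in C^1_c([0,2d_0);[0,1])$ with $\xi=1$ on $[0,d_0]$, and set
\[
\bfphi=\xi(\sd)\big[(\sd+h)^{1/3}-h^{1/3}\big]\Grad\sd\ \mbox{ in }\Omega,\qquad \bfphi=0\ \mbox{ in }\Td\setminus\Omega .
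\]
This field is Lipschitz, and the friction term in \eqref{M9} vanishes for it. Because $h'=-3\Lambda h$, we have in $\Omega$
\[
|\bfphi|\leq C,\qquad |\partial_t\bfphi|\leq\Lambda h^{1/3}\leq1,\qquad
\Big|\Grad\bfphi-\frac{\xi(\sd)}{3(\sd+h)^{2/3}}\Grad\sd\otimes\Grad\sd\Big|\leq C .
\]
The singular part of $\Grad\bfphi$ is positive semidefinite, so its product with $\vr\vu\otimes\vu$ is non--negative. Consequently,
\[
\int_\Omega(\vr\vu\otimes\vu+p\mathbb I):\Grad\bfphi\dx\geq\frac13\cP-C\cE .
\]
We use $\bfphi$ in \eqref{M9} on the interval $(0,\tau)$. Since $\int_{\Td}\vr|\vu|\dx\leq C\cE^{1/2}$, we obtain
\[
\int_0^\tau\cP\dt\lesssim\bE(\tau)^{1/2}+\int_0^\tau\bE\dt+\int_0^\tau\!\!\int_\Omega\frac{|\mathbb S|}{(\sd+h)^{2/3}}\dx\dt .
\]
By \eqref{M6} and \eqref{U5}, $|\mathbb S|\lesssim(1+v)|\Grad\vu|$. For small $\ep$ we have $\ell\leq h$, so $(\sd+h)^{-4/3}\lesssim\delta^{-2}$. Therefore
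\[
\int_\Omega\frac{|\mathbb S|}{(\sd+h)^{2/3}}\dx\lesssim\int_\Omega\Big(|\Grad\vu|^2+\frac{v^2}{\delta^2}+\frac1{(\sd+h)^{4/3}}\Big)\dx\lesssim\cD+h^{-1/3}=\cD+\bE,
\]
and \eqref{U21} follows.

\medskip\noindent{\bf Step 6: closing the estimate.}
We insert Steps 1--5 into \eqref{U14}, applying Young's inequality in \eqref{U20} with a small coefficient in front of $\cD+\cP$. For a.e. $\tau\in(0,t_*)$ this gives
\[
\cE(\tau)+\frac12\int_0^\tau\cD\dt\lesssim1+\bE(\tau)^{1/2}+\int_0^\tau\bE\dt\leq\frac{3}{\sqrt\Lambda}\,\bE(\tau).
\]
The implicit constant does not depend on $\Lambda$. Hence we can fix $\Lambda$ so large that the left--hand side is at most $\frac12\bE(\tau)$ for all small $\ep$. It follows that $t_*=T$, and Proposition \ref{PU} is proved. \qed

\subsection{The remaining bounds}

From now on, constants may depend on $\Lambda$. Let $\tvt$ be a positive Lipschitz function on $[0,T]\times\Td$ with $\tvt=\vtB$ in $\Os$. As in \cite{BFLMY}, we test \eqref{M10} with $\psi\tvt$ and combine the result with \eqref{M11}. For a.e. $\tau$,
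\begin{equation}\label{U22}
\begin{aligned}
&\int_{\Td}(E-\tvt S)(\tau)\dx+\int_0^\tau\!\!\int_{\Td}\Big[\tvt\sigma+S\partial_t\tvt+\vJ\cdot\Grad\tvt\Big]\dx\dt\\
&\qquad+\frac1\ep\int_0^\tau\!\!\int_{\Os}\Big(|\vu|^2+\frac{|\vt-\vtB|^{k+2}}\vt\Big)\dx\dt\leq\int_{\Td}\big(E_{0,\ep}-\tvt(0)S_{0,\ep}\big)\dx .
\end{aligned}
\end{equation}
By Proposition \ref{PU} and Lemma \ref{LH}, $\vu$ and $\vt^{\beta/2}$ are bounded in $L^2(0,T;W^{1,2}(\Td))$. We have
\[
\int_{\Td}\vt^{\beta+8/3}\dx\leq\|\vt^{\beta/2}\|_{L^6}^2\|\vt\|_{L^4}^{8/3},\qquad
\|S\vu\|_{L^{12/11}}\leq\|S\|_{L^{4/3}}\|\vu\|_{L^6},\qquad
\frac{|\vq|}\vt=\sqrt\kappa\cdot\sqrt\kappa\,|\Grad\log\vt| .
\]
Hence, for some $q>1$,
\begin{equation}\label{U23}
\|\vt\|_{L^{\beta+8/3}((0,T)\times\Td)}+\|S\vu\|_{L^q((0,T)\times\Td)}+\|\vq/\vt\|_{L^q((0,T)\times\Td)}\lesssim1 .
\end{equation}
Now \eqref{U22} with $\tvt=\vtB$ yields
\begin{equation}\label{U24}
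\int_0^T\!\!\int_{\Td}\sigma\dx\dt+\frac1\ep\int_0^T\!\!\int_{\Os}\Big(|\vu|^2+\frac{|\vt-\vtB|^{k+2}}\vt\Big)\dx\dt\lesssim1 .
\end{equation}
Finally, $\beta\geq2$ and $|\log\vt|^2\lesssim1+|\vt-\vtB|^{k+2}/\vt$. By Poincar\'e's inequality,
\begin{equation}\label{U25}
\vu,\ \vt,\ \vt^{\beta/2},\ \log\vt\quad\mbox{are bounded in}\ L^2(0,T;W^{1,2}(\Td)).
\end{equation}

\section{Convergence}\label{C}

We restore the index $\ep$ and pass to subsequences without relabelling. A bar over a nonlinear expression denotes its weak limit. By Section \ref{U} and \eqref{M8}, $\vre\to\vr$ in $C_{\rm weak}([0,T];L^{5/3}(\Td))$, while $\vue\to\vu$ and $\vte\to\vt$ weakly in $L^2(0,T;W^{1,2}(\Td))$. Since $L^{5/3}$ is compactly embedded in $W^{-1,2}$, we also have $\vre\vue\to\vr\vu$ weakly-$*$ in $L^\infty(0,T;L^{5/4}(\Td))$.

From \eqref{U23}--\eqref{U25} and $\beta+\frac83>4$ we infer
\begin{equation}\label{C1}
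\vue\to0\ \mbox{in}\ L^2(0,T;L^q(\Os))\ \mbox{for all}\ q<6,\qquad \vte\to\vtB\ \mbox{in}\ L^4((0,T)\times\Os).
\end{equation}
As $\Omega$ is Lipschitz, $\vu$ and $\vt-\vtB$ belong to $L^2(0,T;W^{1,2}_0(\Omega))$. The limit equation of continuity gives $\vr(t)=\vr_0$ in $\Os$.

\subsection{Density in the solid region}

\begin{Proposition}\label{PS}
$\vre\to\vr_0$ strongly in $L^1((0,T)\times\Os)$.
\end{Proposition}

\begin{proof}
For $n\geq1$, let $b(z)=([n-z]^+)^3$ and $B(z)=zb'(z)-b(z)$. Then $B'=zb''\geq0$, and both $b$ and $B$ are admissible in \eqref{M8}. Write $B_\ep=B(\vre)$. We first prove
\begin{equation}\label{C2}
\Ov{B(\vr)\Div\vu}\geq0\quad\mbox{a.e. in}\ (0,T)\times\Os .
\end{equation}
In this proof, $\iint$ denotes integration over $(0,T)\times\Td$.

\medskip\noindent{\bf Step 1: the test function.}
Let $\psi\in C_c^\infty((0,T)\times\Os)$, $\psi\geq0$. Let $\theta$ be one of the values of $\vtB$ on ${\rm supp}\,\psi$, and put
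\[
\omega=\sup_{{\rm supp}\,\psi}|\vtB-\theta|,\qquad \mu_0=\Big(2-\frac2d\Big)\mu(\theta)+\eta(\theta),\qquad \cG_\ep=(I-\mu_0\ep\Del)^{-1}\ \mbox{on}\ \Td .
\]
The operator $\cG_\ep$ is the convolution with a periodized Bessel kernel $\Gamma_\ep$. This kernel is even and non--negative, has integral one, and satisfies $\|\Grad\Gamma_\ep\|_{L^1}\lesssim\ep^{-1/2}$. Also $\mu_0\ep\Del\cG_\ep=\cG_\ep-I$. Together with the Calder\'on--Zygmund inequality, this gives
\begin{equation}\label{C3}
\|\ep\Grad\cG_\ep\|_{L^q\to L^q}\lesssim\sqrt\ep\quad(1\leq q\leq\infty),\qquad
\|\ep\Grad^2\cG_\ep\|_{L^q\to L^q}\leq c(q)\quad(1<q<\infty).
\end{equation}
Define
\[
w_\ep=\cG_\ep[\psi B_\ep],\qquad \bfphi_\ep=\ep\psi\Grad w_\ep .
\]
Then, uniformly in $(t,x)$,
\begin{equation}\label{C4}
\begin{gathered}
|w_\ep|\lesssim\cG_\ep[\psi]=\psi+o(1),\qquad \Grad\bfphi_\ep=\ep\psi\Grad^2w_\ep+o(1),\\
\Div\bfphi_\ep=\frac{\psi}{\mu_0}(w_\ep-\psi B_\ep)+o(1).
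\end{gathered}
\end{equation}
In particular, $\Grad\bfphi_\ep$ is bounded in $L^\infty(0,T;L^q(\Td))$ for every $q<\infty$.

By \eqref{M8}, $\partial_t(\psi B_\ep)=-\Div(\psi B_\ep\vue)+F_\ep$ with $F_\ep$ bounded in $L^2((0,T)\times\Td)$. Hence
\[
\partial_t\bfphi_\ep=\ep\,\partial_t\psi\,\Grad w_\ep-\psi\,\ep\Grad\Div\cG_\ep[\psi B_\ep\vue]+\psi\,\ep\Grad\cG_\ep[F_\ep].
\]
All three terms tend to zero in $L^2(0,T;L^5(\Td))$. For the first two, this follows from \eqref{C1} and \eqref{C3}. The third tends to zero in $L^2(0,T;L^2)$ and is bounded in $L^2(0,T;W^{1,2})$, so we interpolate.

By density, $\bfphi_\ep$ is admissible in \eqref{M9}. The momentum is bounded in $L^\infty(0,T;L^{5/4})$, so the term with $\partial_t\bfphi_\ep$ tends to zero. So does the convective term, by \eqref{C1} and H\"older's inequality with the exponents $\frac54$, $\frac{11}2$, $55$. The friction term equals $-\iint\psi\vue\cdot\Grad w_\ep$. We are left with
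\begin{equation}\label{C5}
\iint\Big[p(\vre,\vte)\Div\bfphi_\ep-\mathbb S(\vte,\Grad\vue):\Grad\bfphi_\ep+w_\ep\Div(\psi\vue)\Big]=o(1).
\end{equation}

\medskip\noindent{\bf Step 2: freezing the temperature.}
By \eqref{C1}, \eqref{U2} and \eqref{M6}, we may replace $\vte$ by $\vtB$ in \eqref{C5}. Indeed, the resulting differences of the pressure and of the stress tend to zero in $L^1$ and $L^{4/3}$ of $(0,T)\times\Os$, respectively. Next we replace $\vtB$ by $\theta$. By \eqref{U2}, \eqref{C4} and \eqref{C3} with $q=2$, this changes \eqref{C5} by at most $c\,\omega X_\ep+o(1)$, where
\[
X_\ep=\iint\psi^2\big(1+\vre+|\Grad\vue|^2\big)
\]
and $c$ is independent of $\psi$.

For the frozen viscosities, \eqref{C1} and integration by parts give
\begin{align*}
\iint\mathbb S(\theta,\Grad\vue):\Grad\bfphi_\ep&=\iint\mathbb S(\theta,\Grad(\psi\vue)):\ep\Grad^2w_\ep+o(1)\\
&=\iint\Div(\psi\vue)\,\mu_0\ep\Del w_\ep+o(1)=\iint\Div(\psi\vue)(w_\ep-\psi B_\ep)+o(1).
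\end{align*}
The part containing $w_\ep$ cancels the last term of \eqref{C5}. With $\pi_\ep=p(\vre,\theta)$, we obtain
\[
\iint\psi^2B_\ep\Div\vue\geq\frac1{\mu_0}\iint\psi\pi_\ep(\psi B_\ep-w_\ep)-c\,\omega X_\ep-o(1).
\]

\medskip\noindent{\bf Step 3: monotonicity.}
Since $\Gamma_\ep$ is even, at each time
\begin{align*}
\int_{\Td}\psi\pi_\ep(\psi B_\ep-w_\ep)\dx
&=\frac12\int_{\Td}\!\int_{\Td}\Gamma_\ep(x-y)\psi(x)\psi(y)\big(\pi_\ep(x)-\pi_\ep(y)\big)\big(B_\ep(x)-B_\ep(y)\big)\,{\rm d}y\dx\\
&\quad+\int_{\Td}\psi\pi_\ep B_\ep\big(\psi-\cG_\ep[\psi]\big)\dx .
\end{align*}
The double integral is non--negative, because $p(\cdot,\theta)$ and $B$ are both non--decreasing. The last integral tends to zero uniformly in time. Thus
\[
\iint\psi^2B_\ep\Div\vue\geq-c\,\omega X_\ep-o(1).
\]
We apply this to the functions $\psi\psi_m$, where $\psi_m\geq0$ are finitely many smooth functions with $\sum_m\psi_m^2=1$, and sum over $m$. The sum of the corresponding $X_\ep$ is bounded independently of the partition. The numbers $\omega$ are arbitrarily small if the supports of the $\psi_m$ are small. This proves \eqref{C2}.

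\medskip\noindent{\bf Step 4: strong convergence.}
We let $\ep\to0$ in \eqref{M8} with test functions supported in $[0,T)\times\Os$. By \eqref{M13}, \eqref{C1} and \eqref{C2},
\[
\Ov{b(\vr)}(\tau)=b(\vr_0)-\int_0^\tau\Ov{B(\vr)\Div\vu}\dt\leq b(\vr_0)\quad\mbox{a.e. in}\ \Os .
\]
Since $\vre\to\vr_0$ weakly, the non--negative functions $b(\vre)-b(\vr_0)-b'(\vr_0)(\vre-\vr_0)$ tend to zero in $L^1((0,T)\times\Os)$. As $b$ is strictly convex on $[0,n]$, we get $\vre\to\vr_0$ in measure on the set where $\vr_0<n$. The claim follows, because $n$ is arbitrary and $\vre$ is bounded in $L^{5/3}$.
\end{proof}

\subsection{Renormalized equation of continuity}

Inside $\Omega$ the penalty terms are absent, and we rely on the compactness theory of Feireisl and Novotn\'y, as is done in \cite{BFLMY}. Let $\cT_n(z)=n\cT(z/n)$, where $\cT$ is smooth and concave, $\cT(z)=z$ for $z\leq1$, and $\cT(z)=2$ for $z\geq3$. For a space--time set $Q$, put
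\[
{\rm osc}_q(Q)=\sup_{n\geq1}\ \limsup_{\ep\to0}\|\cT_n(\vre)-\cT_n(\vr)\|_{L^q(Q)} .
\]

\begin{Proposition}[{\cite[Sections 2.2.5 and 3.7]{FN}}]\label{PF}
\ 
\begin{itemize}
\item[{\rm (a)}] Assume \eqref{M2}--\eqref{M6}. Let $(\vre,\vte,\vue)$ satisfy \eqref{M8}--\eqref{M10} for test functions with compact support in $Q=(0,T)\times\Omega$. Suppose that $E_\ep$ is bounded in $L^\infty(0,T;L^1(\Omega))$, that $\vue,\vte,\log\vte$ are bounded in $L^2(0,T;W^{1,2}(\Omega))$, and that $\vJ_\ep$ is bounded in $L^q(Q)$ for some $q>1$. Then, along a subsequence, $\vte\to\vt$ a.e. in $Q$, the densities are bounded in $L^{q_1}_{\rm loc}(Q)$ for some $q_1>\frac53$, and
\begin{equation}\label{C6}
\Ov{\cT_n(\vr)\Div\vu}\geq\Ov{\cT_n(\vr)}\,\Div\vu\ \mbox{ a.e. in }Q,\qquad {\rm osc}_{q_2}(Q)<\infty\ \mbox{ for some }q_2>2.
\end{equation}
\item[{\rm (b)}] Let $(\vre,\vue)$ be renormalized solutions of the equation of continuity in an open set $Q$. Suppose that $\vre\to\vr$ weakly in $L^1(Q)$, that $(\vue,\Grad\vue)\to(\vu,\Grad\vu)$ weakly in $L^2(Q)$, and that ${\rm osc}_q(Q)<\infty$ for some $q>2$. Then $(\vr,\vu)$ is a renormalized solution in $Q$.
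\end{itemize}
\end{Proposition}

In \cite{FN} these arguments are written for $d=3$ and $\beta=3$. They are the same for $d=2$, and the conductivity enters them only through the bounds listed in (a). The temperature converges by the Div--Curl lemma, and the bound in $L^{q_1}_{\rm loc}$ is the local pressure estimate. The effective viscous flux identity gives the first part of \eqref{C6}. It also bounds $\limsup_\ep\int_Q(1+\vt)^{-1}|\cT_n(\vre)-\cT_n(\vr)|^{8/3}$ uniformly in $n$. Since $\vt\in L^4(Q)$, H\"older's inequality then gives the second part with $q_2=32/15$.

Section \ref{U} provides the hypotheses of (a). Together with \eqref{U23} and \eqref{C1}, we get $\vte\to\vt$ in $L^4((0,T)\times\Td)$. By \eqref{U25}, $\vt>0$ a.e.

Extend $(\vre,\vue)$ by $(\vr_{0,\ep},0)$ for $t<0$. The densities converge strongly for $t<0$ by \eqref{M13}, and in $(0,T)\times\Os$ by Proposition \ref{PS}. Therefore \eqref{C6} holds on all of $(-1,T)\times\Td$. By (b), the limit $(\vr,\vu)$ satisfies \eqref{M8} on the torus, including the initial condition. In $\Os$ we have $\vr=\vr_0$ and $\vu=0$, so the integrals over $\Os$ in \eqref{M8} cancel. This is property (i) of Definition \ref{D2}.

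Strong convergence of the density follows in the usual way. We use the renormalization $b_n(z)=z\int_1^z\cT_n(y)y^{-2}\,{\rm d}y$, which is admissible by approximation, both for $\vre$ and for $\vr$. By \eqref{C6},
\begin{align*}
\int_{\Td}\big(\Ov{b_n(\vr)}-b_n(\vr)\big)(\tau)\dx&=\int_0^\tau\!\!\int_{\Td}\big(\cT_n(\vr)\Div\vu-\Ov{\cT_n(\vr)\Div\vu}\big)\dx\dt\\
&\leq\int_0^\tau\!\!\int_{\Td}\big(\cT_n(\vr)-\Ov{\cT_n(\vr)}\big)\Div\vu\dx\dt .
\end{align*}
As $n\to\infty$, the difference $\cT_n(\vr)-\Ov{\cT_n(\vr)}$ tends to zero in $L^1$ and stays bounded in $L^{q_2}$. So the right--hand side tends to zero. Hence $\Ov{\vr\log\vr}=\vr\log\vr$, and
\begin{equation}\label{C7}
\vre\to\vr\quad\mbox{in}\ L^1((0,T)\times\Td)\ \mbox{and a.e.}
\end{equation}

\subsection{Momentum equation and entropy inequality}

By \eqref{M9}, $\vre\vue\to\vr\vu$ in $C_{\rm weak}([0,T];L^{5/4}(\Omega))$. The space $L^{5/4}$ is compactly embedded in $W^{-1,2}$, so $\vre\vue\otimes\vue\to\vr\vu\otimes\vu$ weakly in $L^1((0,T)\times\Omega)$. The viscous stresses converge weakly, since $\vte$ converges in $L^4$. The pressures converge in $L^1_{\rm loc}((0,T)\times\Omega)$ by \eqref{C7} and Proposition \ref{PF}. They are bounded in $L^\infty(0,T;L^1)$, so times near $t=0$ cause no difficulty. Thus the limit satisfies \eqref{M9} for test functions supported in $[0,T)\times\Omega$.

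Pointwise convergence, \eqref{U3} and \eqref{U23} give
\begin{equation}\label{C8}
S_\ep\to S\ \mbox{in}\ L^2(0,T;L^{5/4}(\Td)),\qquad \vJ_\ep\to\vJ\ \mbox{weakly in}\ L^1((0,T)\times\Td).
\end{equation}
The entropy production $\sigma_\ep$ is a non--negative quadratic form in $(\Grad\vue,\Grad\vte)$ whose coefficients converge a.e. By Egorov's theorem and weak lower semicontinuity,
\begin{equation}\label{C9}
\int_0^T\!\!\int_{\Td}\varphi\sigma\dx\dt\leq\liminf_{\ep\to0}\int_0^T\!\!\int_{\Td}\varphi\sigma_\ep\dx\dt\quad\mbox{for all bounded}\ \varphi\geq0 .
\end{equation}
Hence the limit is in the energy class and satisfies \eqref{M10} for test functions supported in $[0,T)\times\Omega$. This completes property (ii).

\subsection{Ballistic energy}

Let $\tvt$ be as in Definition \ref{D2}, extended by $\vtB$ to $\Os$. The extension is Lipschitz, so \eqref{U22} applies. We drop the non--negative penalty terms, integrate against an arbitrary non--negative function in $C_c(0,T)$ of the variable $\tau$, and let $\ep\to0$. The kinetic energy is a convex function of $(\vr,\vr\vu)$, and Fatou's lemma applies to the internal energy. With \eqref{M13}, \eqref{C8} and \eqref{C9}, we obtain \eqref{M12} with $\Td$ in place of $\Omega$.

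It remains to show that the integrals over $\Os$ cancel. There $(\vr,\vt,\vu)=(\vr_0,\vtB,0)$ and $\tvt=\vtB$, so
\[
\tvt\sigma+\vJ\cdot\Grad\tvt=\frac{\kappa(\vtB)|\Grad\vtB|^2}{\vtB}-\frac{\kappa(\vtB)|\Grad\vtB|^2}{\vtB}=0 .
\]
By \eqref{M2} and \eqref{M4}, the free energy $\Psi(\vr,\vt)=\vr e-\vt\vr s$ satisfies $\partial_\vt\Psi=-\vr s$. Consequently, a.e. in $\Os$,
\begin{align*}
(E-\vtB S)(\tau)+\int_0^\tau S\partial_t\vtB\dt&=\Psi(\vr_0,\vtB(\tau))-\int_0^\tau\partial_t\Psi(\vr_0,\vtB)\dt\\
&=\Psi(\vr_0,\vtB(0))=E_0-\vtB(0)S_0,
\end{align*}
where the last equality is \eqref{M14}. Thus \eqref{M12} holds on $\Omega$, and the proof of Theorem \ref{MT} is complete. \qed

\section{Conclusion}\label{Z}

The penalization \eqref{i5}--\eqref{i7} converges for any exponent $k\geq0$, any positive Lipschitz boundary temperature and any density in the solid region, provided one of (A), (B), (C) holds. The radiative exponent $\beta=3$ is admissible on all planar Lipschitz domains and on all $C^{1,1}$ domains in space. For gases of Fermi type, every $\beta\geq2$ is admissible on every Lipschitz domain.

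We have not proved the theorem under \eqref{M1}--\eqref{M7} alone. If the entropy does not decay as in (C), two cases remain open: the range $2\leq\beta<3$, and the range $3\leq\beta<4$ on three--dimensional domains that are not $C^{1,1}$. In the second case, the only missing step is the weighted pressure estimate \eqref{U21}.

\begin{thebibliography}{99}

\bibitem{ABF}
P.~Angot, C.-H.~Bruneau and P.~Fabrie.
A penalization method to take into account obstacles in incompressible viscous flows.
{\em Numer. Math.} {\bf 81} (1999), 497--520.

\bibitem{BFLMY}
D.~Basari\'c, E.~Feireisl, M.~Luk\'a\v cov\'a-Medvi\v dov\'a, H.~Mizerov\'a and Y.~Yuan.
Penalization method for the Navier--Stokes--Fourier system.
{\em ESAIM Math. Model. Numer. Anal.} {\bf 56} (2022), 1911--1938. Statements are numbered as in arXiv:2112.10549.

\bibitem{BHN}
K.~Bhandari, B.~Huang and \v S.~Ne\v casov\'a.
Weak solutions to the heat conducting compressible self-gravitating flows in time-dependent domains.
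arXiv:2307.09348.

\bibitem{CF}
N.~Chaudhuri and E.~Feireisl.
Navier--Stokes--Fourier system with Dirichlet boundary conditions.
{\em Appl. Anal.} {\bf 101} (2022), 4076--4094.

\bibitem{DC}
C.~R.~Doering and P.~Constantin.
Variational bounds on energy dissipation in incompressible flows. III. Convection.
{\em Phys. Rev. E} {\bf 53} (1996), 5957--5981.

\bibitem{Fpos}
E.~Feireisl.
On strict positivity of the temperature in the Navier--Stokes--Fourier system.
arXiv:2310.19379.

\bibitem{FNS}
E.~Feireisl, J.~Neustupa and J.~Stebel.
Convergence of a Brinkman-type penalization for compressible fluid flows.
{\em J. Differential Equations} {\bf 250} (2011), 596--606.

\bibitem{FN}
E.~Feireisl and A.~Novotn\'y.
{\em Singular Limits in Thermodynamics of Viscous Fluids}. Second edition, Birkh\"auser, Cham, 2017.

\bibitem{FNopen}
E.~Feireisl and A.~Novotn\'y.
{\em Mathematics of Open Fluid Systems}. Birkh\"auser, Cham, 2022.

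\bibitem{FSW}
J.~Frehse, M.~Steinhauer and W.~Weigant.
The Dirichlet problem for steady viscous compressible flow in three dimensions.
{\em J. Math. Pures Appl.} {\bf 97} (2012), 85--97.

\bibitem{Hopf}
E.~Hopf.
Ein allgemeiner Endlichkeitssatz der Hydrodynamik.
{\em Math. Ann.} {\bf 117} (1941), 764--775.

\bibitem{Lions}
P.-L.~Lions.
{\em Mathematical Topics in Fluid Mechanics, Vol.~2: Compressible Models}. Oxford University Press, 1998.

\bibitem{LSY}
M.~Luk\'a\v cov\'a-Medvi\v dov\'a, B.~She and Y.~Yuan.
Penalty method for the Navier--Stokes--Fourier system with Dirichlet boundary conditions: convergence and error estimates.
arXiv:2308.03497.

\bibitem{PW}
P.~I.~Plotnikov and W.~Weigant.
Steady 3D viscous compressible flows with adiabatic exponent $\gamma\in(1,\infty)$.
{\em J. Math. Pures Appl.} {\bf 104} (2015), 58--82.

\end{thebibliography}

\end{document}
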